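# Particle–Hole Ladders for General Fermi Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the sum of all compound particle–hole ladders of a weakly coupled fermion gas at temperature zero in sectorized position space norms. The bound holds in every dimension $d\ge2$, uses no convexity, and requires only that the rungs be summable over scales. For even dispersion relations it holds if and only if the Lindhard function is bounded. For general dispersion relations we impose a second condition and show that it cannot be dropped.

**Table of Contents**

- §I Introduction
- §II Reduction to Bubble Estimates
- §III Bubbles
- §IV Lower Bounds
- Appendix A: Bounds on Propagators
- Appendix B: Volume Estimates
- References
- Notation

## I. Introduction

Particle–hole ladders are marginal in power counting, so a bound on their sum over scales must exploit cancellations. Feldman, Knörrer and Trubowitz proved such a bound for strictly convex Fermi curves in the plane [FKTl, Theorem I.20] and used it to construct a two dimensional Fermi liquid [FKTf]. Here we investigate which hypotheses the bound needs.

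### The Bubble in Momentum Space

Fix $d\ge2$, integers $r_0,r_e\ge1$ and a real dispersion relation $e\in C^{r_e+d}(\mathbb R^d)$. We assume throughout that $\{|e|\le1\}$ is compact, that $F=\{e=0\}$ is nonempty, and that $\nabla e\ne0$ on $F$. Let $\sigma$ be surface measure on $F$ and $\mathbf n=\nabla e/|\nabla e|$. Momenta are written $k=(k_0,\mathbf k)\in\mathbb M=\mathbb R\times\mathbb R^d$.

At transfer momentum $(0,\mathbf t)$, the particle–hole bubble with propagator $(\imath k_0-e(\mathbf k))^{-1}$, restricted to $|e|<1$, is a multiple of $\Lambda(\mathbf t)+\Lambda(-\mathbf t)$. Here
$$
\Lambda(\mathbf t)=\int_{-1<e(\mathbf k)<0<e(\mathbf k+\mathbf t)<1}\frac{d\mathbf k}{e(\mathbf k+\mathbf t)-e(\mathbf k)}
$$
is the static Lindhard function. Our two geometric hypotheses are
$$
\sup_{\mathbf t}\Lambda(\mathbf t)<\infty, \tag{H1}
$$
$$
\sup_{\mathbf q}\iint_{F\times F}\log_+\frac1{\operatorname{dist}(\mathbf q+\theta-\theta',F)}\,d\sigma(\theta)\,d\sigma(\theta')<\infty. \tag{H2}
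$$
The second is a logarithmic form of the volume improvement for overlapping loops in [FST].

### Scales, Sectors and Norms

Fix $M\ge2$ and $\frac12\le\aleph\le1$, and set $\mathfrak l_j=M^{-\aleph j}$. We write $A\lesssim B$ for $A\le\mathrm{const}\,B$. Constants depend only on the fixed data, and never on scales or rungs.

**Definition I.1 (Scales).** Let $\varphi\in C_0^\infty((-2,2))$ take values in $[0,1]$ and equal one on $[-1,1]$. Put $\nu(x)=\varphi(x/M)-\varphi(Mx)$. With $E=k_0^2+e(\mathbf k)^2$, set
$$
\nu^{(j)}(k)=\nu(M^{2j}E),\qquad \nu^{(\ge j)}(k)=\varphi(M^{2j-1}E).
$$
Let $\mathcal N_j$ and $\tilde{\mathcal N}_j$ be the supports of $\nu^{(\ge j)}$ and $\varphi(M^{2j-2}E)$. Then $\mathcal N_j\subset\tilde{\mathcal N}_j\subset\mathcal N_{j-1}$.

**Definition I.2 (Wiener norms).** Let $f(k)=\int e^{\imath k\cdot x}d\mu(x)$ be a function of finitely many frequency and spatial variables. Collect the corresponding dual variables in $x_0$ and $\mathbf x$. Set
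$$
\|f\|_W=\int d|\mu|,\qquad \|f\|_j=\int w_j\,d|\mu|,\qquad w_j(x)=(1+M^{-j}|x_0|)^{r_0}(1+M^{-j}|\mathbf x|)^{r_e}.
$$
For a function on a set $Z$, let $\|f\|_{j,Z}$ be the infimum of $\|\cdot\|_j$ over all extensions. A derivative is *admissible* if it has order at most $r_0$ in the frequencies and at most $r_e$ in the spatial variables.

**Definition I.3 (Sectors).** For each $j\ge2$ fix a finite set $\Sigma_j$ of sectors $s$ with centres $\mathbf k_s\in F$, such that each ball of radius $\mathfrak l_j$ contains at most const centres. Put
$$\tilde s=\{k\in\tilde{\mathcal N}_j:|\mathbf k-\mathbf k_s|\le\mathrm{const}\,\mathfrak l_j\}.$$
Fix functions $\chi_s$ supported in $\tilde s$, with $\|\chi_s\|_j\lesssim1$ and $\sum_s\chi_s=1$ on $\mathcal N_j$.

One obtains such functions by multiplying $\varphi(M^{2j-2}E)$ by a partition of unity of mesh $\mathfrak l_j$ in $\mathbf k$. The norm bound follows from the rescaling in Appendix A.

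**Definition I.4 (Kernels).** A kernel $g$ of scale $j$ is a family of functions $g_a$, $a=(a_1,\dots,a_4)$, on
$$H=\{k_1-k_2-k_3+k_4=0\}\subset\mathbb M^4,$$
with continuous admissible derivatives. Each label $a_\mu$ consists of a spin from a fixed finite set and either the symbol $*$ (a momentum leg) or a sector $s\in\Sigma_j$ (a sector leg). In the second case $g_a$ vanishes unless $k_\mu\in\tilde s$.

Parametrize $H$ by omitting the momentum of the last sector leg, or $k_4$ if there is none. Let $y$ and $k$ collect the remaining momenta of the momentum legs and of the sector legs. Set
$$
|g|_j=\max_a\ \max_{\alpha\text{ admissible}}\ \sup_y\ M^{-j|\alpha|}\,\|\partial^\alpha g_a(y,\cdot)\|_W .
$$

The $g_a$ are the total Fourier transforms of the sectorized functions of [FKTl]. Under this transform, the $L^1$–$L^\infty$ norm becomes $\|\cdot\|_W$ and the differential–decay operators become derivatives along $H$. So, up to constants, $|g|_j\le c$ is the inequality written $|g|_{\Sigma_j}\le c\,\mathfrak c_j$ there.

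### The Propagators

Let $v=\sum_{i\ge2}p^{(i)}$, where $p^{(i)}$ is supported in $\tilde{\mathcal N}_i$ and
$$
p^{(i)}(0,\mathbf k)=0,\qquad \|p^{(i)}\|_{i,\mathbb R\times B}\le\gamma_iM^{-i}\quad\text{for all balls }B\text{ of radius }\mathfrak l_i .
$$
We always take $\gamma=\sum\gamma_i$ small. Note that $|v(k)|\le\gamma|k_0|$. Define
$$
C^{(m)}(k)=\frac{\nu^{(m)}(k)}{\imath k_0-e(\mathbf k)-v(k)},\qquad
\mathcal C^{[i,j]}(p,k)=\sum_{i\le\min(m,m')\le j}C^{(m')}(p)\,C^{(m)}(k),
$$
and $\mathcal C^{(j)}=\mathcal C^{[j,j]}$.

### Compound Particle–Hole Ladders

Write points of $H$ as $(q+t,q,q'+t,q')$. For a function $P$ on $\mathbb M^2$, set
$$
(g\bullet P\bullet g')_a(q,q',t)=\sum\int\frac{dk}{(2\pi)^{d+1}}\ g_{a_1a_2b_1b_2}(q,k,t)\,P(k+t,k)\,g'_{c_1c_2a_3a_4}(k,q',t).
$$
The sum is over all sector labels for which $b_\mu$ and $c_\mu$ have the same spin.

The flipped kernel $g^f$ is $-g$ with legs 2 and 3 exchanged. If $g$ has scale $i<j$, its resectorization $g_{\Sigma_j}$ is obtained by summing over the old sector on each sector leg and multiplying by $\chi_s(k_\mu)$, where $s\in\Sigma_j$ is the new sector. If $i=j$, then $g_{\Sigma_j}=g$.

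**Definition I.5** ([FKTl, Definition I.19]). Let $F^{(i)}$, $i\ge2$, be kernels of scale $i$. Put $\mathcal L^{(2)}=0$ and
$$
\mathcal L^{(j+1)}=\mathcal L^{(j)}_{\Sigma_j}+\sum_{\ell\ge1}\big(V_j\bullet\mathcal C^{(j)}\big)^\ell\bullet V_j,\qquad
V_j=\sum_{i=2}^jF^{(i)}_{\Sigma_j}+\mathcal L^{(j)}_{\Sigma_j}+\mathcal L^{(j)f}_{\Sigma_j}.
$$

**Theorem I.6.** *Assume (H1) and (H2). There are constants $\rho_0,\mathrm{const}>0$ with the following property. If $\rho=\sum_i|F^{(i)}|_i\le\rho_0$ and $\gamma\le\rho_0$, then the series of Definition I.5 converge and*
$$
|\mathcal L^{(j+1)}|_j\le\mathrm{const}\,\rho^2\qquad\text{for all }j\ge2 .
$$

We call this conclusion the *ladder bound*. The next theorem shows in what sense it is sharp. Its proof uses only $v=0$.

**Theorem I.7.**

*i) The ladder bound implies (H1).*

*ii) For every $e$ and every sequence $\rho_i\ge0$, there are kernels with $|F^{(i)}|_i\le\rho_i$ such that the part $\mathcal L_2^{(j+1)}$ of $\mathcal L^{(j+1)}$ that is quadratic in the $F^{(i)}$ obeys $\sup_j|\mathcal L_2^{(j+1)}|_j\gtrsim(\sum\rho_i)^2$. This includes the case $\sum\rho_i=\infty$.*

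*iii) Let $d=2$ and let $M$ be large. There is a smooth $e$ with a convex Fermi curve for which (H1) holds and the ladder bound fails.*

**Proposition I.8.**

*i) If $e$ is even, then (H1) implies (H2).*

*ii) (H2) holds whenever*
$$
\iint_{F\times F}\log\frac1{|\mathbf n(\theta)\wedge\mathbf n(\theta')|}\,d\sigma\,d\sigma<\infty. \tag{I.1}
$$

*iii) Both (H1) and (H2) hold if $F$ bounds a convex body and has nonvanishing Gauss curvature. Both also hold if $F$ is connected and $e$ is real analytic near $F$.*

Together these statements give the following characterization.

**Corollary I.9.** *Suppose that $e$ is even or that (I.1) holds. Then the ladder bound holds if and only if the Lindhard function is bounded.*

**Remark I.10.** Theorem I.6 contains [FKTl, Theorem I.20]. The hypotheses compare as follows.

| | [FKTl] | Theorem I.6 |
|---|---|---|
| dimension | $2$ | any $d\ge2$ |
| Fermi surface | connected, nonzero curvature | (H1), (H2) |
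| rungs | spin independent, norms $O(M^{-\varepsilon i})$ | summable norms |
| self-energy | $\gamma_i=O(\mathfrak l_i)$ | summable $\gamma_i$ |
| sectors | $\frac12<\aleph<\frac23$ | $\frac12\le\aleph\le1$ |
| derivatives | $r_0,r_e\ge6$ | $r_0,r_e\ge1$ |

We know of no earlier extension of that theorem. The bounds of [FST] and [S] hold for $d\ge2$, but order by order and in momentum space. Sectors originate in [FMRT], and the later sector counting in [BGM] and [W] concerns strictly convex curves.

We do not decide whether the ladder bound always implies (H2). Nor do we extend the construction [FKTf], which uses convexity and $d=2$ elsewhere as well.

From [FKTl] we take the expansion of compound ladders into ladders with multiscale bubbles, the routing of derivatives through the harder line, and the use of overlapping loops for flipped rungs. The sign cancellation in the bubble is classical, and [FKTl] implements it by an argument of Salmhofer.

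Our proof differs in three ways. First, we obtain the cancellation from a residue computation on lines transversal to $F$. This works wherever the Fermi velocities of the two propagators are roughly aligned, whatever the transfer momentum. Second, all other bubbles are absorbed into the rungs. Third, the rungs are decomposed into plane waves, so that a ladder becomes a product of scalar functions in a Banach algebra.

Theorem I.6 is proven in §II and §III, Theorem I.7 in §IV, and Proposition I.8 in Appendix B.

## II. Reduction to Bubble Estimates

### Local Norms

A *box of scale $j$* in $\mathbb M$ is a translate of $\{|k_0|\le M^{-j},\ |\mathbf k|\le\mathfrak l_j\}$. A box in $\mathbb M^3$ is a product of three of these.

**Lemma II.1.**

*i) $\|\cdot\|_{j,Z}$ is a Banach algebra norm that dominates the supremum on $Z$. It decreases when $j$ increases or $Z$ shrinks. Also $\|f\|_j\lesssim\|f\|_{j+1}$, and $\|\partial^\alpha f\|_W\le M^{j|\alpha|}\|f\|_j$ for admissible $\alpha$.*

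*ii) Composition with an affine map costs a constant factor, provided that its linear part is bounded and does not mix frequencies with spatial variables. This includes freezing variables.*

*iii) Let $f$ arise from $f_1$ by a translation and by multiplying each variable by a factor $\lesssim M^j$. If $Z$ corresponds to a fixed bounded set, then $\|f\|_{j,Z}$ is controlled by the suprema of finitely many derivatives of $f_1$ near that set. For one frequency and at most $d$ spatial variables, orders up to $r_0+1$ in the former and $r_e+d$ in the latter suffice.*

*iv) If $Z$ is a box of scale $j$ dilated by a constant, then $\|f\|_{j,Z}\lesssim\sup_Q\|f\|_{j,Q}$, where $Q$ runs over the boxes of scale $j$ that meet $Z$. The analogous statement holds for the sets $\mathbb R\times B$.*

**Proof.** Parts (i) and (ii) follow from the definitions, since $w_j$ is submultiplicative. For (iii), multiply $f_1$ by a fixed bump function and apply Cauchy–Schwarz and Plancherel, noting that $(1+|x_0|)^{-1}(1+|\mathbf x|)^{-d}$ is square integrable. For (iv), use a smooth partition of unity, whose members have norm $\lesssim1$ by (iii). ∎

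We use this lemma and Minkowski's integral inequality without further comment.

### Volumes

Define
$$
N(\mathbf t,\epsilon)=\sigma\{\theta\in F:\ |\theta+\mathbf t-\theta'|\le\epsilon\text{ for some }\theta'\in F\}.
$$
Define $N_-(\mathbf t,\epsilon)$ in the same way, with the added requirement $\mathbf n(\theta)\cdot\mathbf n(\theta')\le\frac12$. Both increase with $\epsilon$, and a change of $\mathbf t$ can be absorbed by adding its length to $\epsilon$. By Lemma B.1, (H1) implies
$$
\sup_{\mathbf t}\int_0^1N_-(\mathbf t,\epsilon)\,\frac{d\epsilon}\epsilon<\infty. \tag{D}
$$
The integral in (H2) equals $\int_0^1\frac{d\epsilon}{\epsilon}\int N(\mathbf q-\theta,\epsilon)\,d\sigma(\theta)$. So (H1) and (H2) give, for each fixed $c$,
$$
\sup_{\mathbf t}\sum_iN_-(\mathbf t,c\,\mathfrak l_i)<\infty,\qquad
\sup_{\mathbf q}\int_F\sum_iN(\mathbf q-\theta,c\,\mathfrak l_i)\,d\sigma(\theta)<\infty. \tag{II.1}
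$$
This is the only way in which the two hypotheses are used.

### The Bubble Bound

Choose $\delta>0$ such that $|\nabla e(\mathbf k)-\nabla e(\theta)|\le\frac1{16}|\nabla e(\theta)|$ whenever $\theta\in F$ and $|\mathbf k-\theta|\le2\delta$. Choose finitely many points $\theta_\alpha\in F$ and functions $h_\alpha\in C_0^\infty(B(\theta_\alpha,\delta))$ with $\sum h_\alpha=1$ near $F$. Let $m_0$ be a large constant. In particular, $\sum h_\alpha=1$ on $\mathcal N_{m_0}$, and the lengths of order $\mathfrak l_{m_0}$ that occur below are small compared with $\delta$.

**Definition II.2.** The pair $(\alpha,\beta)$ is *aligned* if $\mathbf n(\theta_\alpha)\cdot\mathbf n(\theta_\beta)\ge\frac14$. Set
$$
\eta(\mathbf p,\mathbf k)=\sum_{(\alpha,\beta)\text{ not aligned}}h_\alpha(\mathbf p)h_\beta(\mathbf k),\qquad
\mathcal C_-^{[i,j]}=\eta\,\mathcal C^{[i,j]},\qquad \mathcal C_+^{[i,j]}=(1-\eta)\,\mathcal C^{[i,j]} .
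$$

If $(\alpha,\beta)$ is not aligned, then $\mathbf n(\theta)\cdot\mathbf n(\theta')\le\frac12$ for all $\theta,\theta'\in F$ within $2\delta$ of $\theta_\beta,\theta_\alpha$ respectively. If it is aligned, then $\mathbf u=\mathbf n(\theta_\alpha)$ obeys
$$
\mathbf u\cdot\nabla e\gtrsim1\quad\text{on }B(\theta_\alpha,2\delta)\cup B(\theta_\beta,2\delta). \tag{II.2}
$$

Fix $\psi\in C_0^\infty(\mathbb R^d)$ whose integer translates sum to one. For $\mathbf c\in\mathfrak l_i\mathbb Z^d$, put $\psi_{\mathbf c}(\mathbf k)=\psi((\mathbf k-\mathbf c)/\mathfrak l_i)$. Set
$$
\lambda_{i,j}(x)=1+\min\{j-i,\ \log_+(M^{-i}|x|)\}.
$$

**Theorem II.3 (Bubble Bound).** *Let $2\le i\le j$, $\mathbf c\in\mathfrak l_i\mathbb Z^d$ and $x\in\mathbb R\times\mathbb R^d$, and let $T\subset\mathbb M$ be a box of scale $j$. Let $P=\mathcal C_+^{[i,j]}$, or let $i=j$ and $P=\mathcal C_-^{(j)}$. Then, for $t\in T$,*
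$$
\int dk\ e^{\imath k\cdot x}\psi_{\mathbf c}(\mathbf k)P(k+t,k)=B'(t)+e^{-\imath t\cdot x}B''(t),
$$
*where*
$$
\|B'\|_{j,T}+\|B''\|_{j,T}\lesssim\mathfrak l_i^{\,d-1}\lambda_{i,j}(x).
$$

The proof is given in §III. It needs neither (H1) nor (H2).

### Ladders without Sectors

A *vertex* is a family of functions of $(q,q',t)\in\mathbb M^3$ whose four legs carry labels from a fixed finite set. Some of the labels are declared internal. The product $\bullet$ is defined as before, with one internal label summed on each line.

Norms of vertices are maxima over components. Let $\|K\|_{(i)}$ be the supremum of $\|K\|_{i,Q}$ over all boxes $Q$ of scale $i$. It decreases with $i$. Up to labels,
$$
K^f(q,q',t)=-K(q'+t,q',q-q'), \tag{II.3}
$$
so $\|K^f\|_{(i)}\lesssim\|K\|_{(i)}$.

Let $[K]_i(\mathbf q,\mathbf q',\mathbf t)$ be the same supremum, restricted to boxes whose centres have spatial part within $c_1\mathfrak l_i$ of $(\mathbf q,\mathbf q',\mathbf t)$. Here $c_1$ is a sufficiently large constant.

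**Lemma II.4.** *Let $Q$ be a box of scale $j$ whose centre has spatial part $(\mathbf q,\mathbf q',\boldsymbol\tau)$.*

*a) Let $\ell\ge1$, $2\le i_0,\dots,i_\ell\le j$ and $I_n=\max(i_{n-1},i_n)$. Put $\theta_0=\mathbf q$ and $\theta_{\ell+1}=\mathbf q'$. Then*
$$
\big\|K_0\bullet\mathcal C_+^{[I_1,j]}\bullet\cdots\bullet\mathcal C_+^{[I_\ell,j]}\bullet K_\ell\big\|_{j,Q}
\le\mathrm{const}^\ell\int_{F^\ell}\prod_{n=0}^\ell[K_n]_{i_n}(\theta_n,\theta_{n+1},\boldsymbol\tau)\prod_{n=1}^\ell d\sigma(\theta_n).
$$

*b) For either choice of sign,*
$$
\begin{aligned}
\|K\bullet\mathcal C^{(j)}\bullet K'\|_{j,Q}&\lesssim N(\pm\boldsymbol\tau,\mathrm{const}\,\mathfrak l_j)\,\|K\|_{(j)}\|K'\|_{(j)},\\
\|K\bullet\mathcal C_-^{(j)}\bullet K'\|_{j,Q}&\lesssim\big(\mathfrak l_j+N_-(\boldsymbol\tau,\mathrm{const}\,\mathfrak l_j)\big)\|K\|_{(j)}\|K'\|_{(j)}.
\end{aligned}
$$

**Proof.** a) Insert $\sum\psi_{\mathbf c_n}=1$, $\mathbf c_n\in\mathfrak l_{I_n}\mathbb Z^d$, in the $n^{\rm th}$ loop. Only $\mathbf c_n$ within $\mathrm{const}\,\mathfrak l_{I_n}$ of $F$ contribute. Assign to each of them a piece $F_{\mathbf c_n}$ of $F$ that lies within $\mathrm{const}\,\mathfrak l_{I_n}$ of $\mathbf c_n$ and has measure $\gtrsim\mathfrak l_{I_n}^{d-1}$. These pieces have bounded overlap.

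Fix the $\mathbf c_n$. The $n^{\rm th}$ loop frequency is $O(M^{-I_n})$, so $K_n$ is evaluated only on a dilated box of scale $i_n$. On that box,
$$
K_n(k,k',t)=\int e^{\imath(k\cdot x^n+k'\cdot y^n+t\cdot z^n)}d\mu_n(X^n),\qquad X^n=(x^n,y^n,z^n),
$$
where $\int w_{i_n}d|\mu_n|\lesssim[K_n]_{i_n}(\theta_n,\theta_{n+1},\boldsymbol\tau)$ for all choices of $\theta_1,\dots,\theta_\ell$ in the assigned pieces.

For fixed $X^0,\dots,X^\ell$, the loop integrals factor. The $n^{\rm th}$ one is the integral of Theorem II.3 with $x=y^{n-1}+x^n$. Inserting that theorem gives $2^\ell$ terms. Each is a product of $\ell$ functions $B'$ or $B''$ and of a plane wave in $(q,q',t)$ of norm at most $\prod_n\mathrm{const}\,w_j(X^n)$. Since
$$
\lambda_{I_n,j}(y^{n-1}+x^n)\lesssim\lambda_{i_{n-1},j}(X^{n-1})\,\lambda_{i_n,j}(X^n),
$$
their sum has norm at most
$$
\mathrm{const}^\ell\prod_{n=1}^\ell\mathfrak l_{I_n}^{d-1}\ \prod_{n=0}^\ell w_j(X^n)\lambda_{i_n,j}(X^n)^2 .
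$$
Because $r_0,r_e\ge1$,
$$
\frac{w_i(X)}{w_j(X)}\gtrsim\min\{M^{j-i},\,1+M^{-i}|X|\}\gtrsim\lambda_{i,j}(X)^2 .
$$
Now integrate against the $|\mu_n|$, average $\theta_n$ over $F_{\mathbf c_n}$, and sum over the $\mathbf c_n$.

b) The same argument bounds each left hand side by $\mathrm{const}\,\|K\|_{(j)}\|K'\|_{(j)}\mathfrak l_j^{d-1}$ times the number of contributing $\mathbf c$. If $\mathbf c$ contributes, then both $\mathbf c$ and $\mathbf c+\boldsymbol\tau$ are within $\mathrm{const}\,\mathfrak l_j$ of $F$. The piece of $F$ near $\mathbf c$ is therefore counted in $N(\boldsymbol\tau,\mathrm{const}\,\mathfrak l_j)$, and the piece near $\mathbf c+\boldsymbol\tau$ in $N(-\boldsymbol\tau,\mathrm{const}\,\mathfrak l_j)$. For $\mathcal C_-^{(j)}$ with $j\ge m_0$, the first piece is counted in $N_-$. The term $\mathfrak l_j$ covers $j<m_0$. ∎

### Summation over Scales

**Proposition II.5.** *Assume (II.1). Let $G^{(i)}$, $i\ge2$, be vertices for which $\rho=\sum\|G^{(i)}\|_{(i)}$ is small. Define $V_j$ and $\mathcal L^{(j)}$ as in Definition I.5, with $G^{(i)}$ in place of $F^{(i)}$ and without resectorization. Then the series converge and $\|\mathcal L^{(j+1)}\|_{(j)}\lesssim\rho^2$.*

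**Proof.** Write $\mathcal T_P(V)=\sum_{\ell\ge0}(V\bullet P)^\ell\bullet V$. Put $L_1=W_1=0$ and
$$
L_j=\mathcal L^{(j+1)}-\mathcal L^{(j)},\qquad W_j=V_j+L_j=\mathcal T_{\mathcal C^{(j)}}(V_j),
$$
$$
R_j=\mathcal T_{\mathcal C_-^{(j)}}(V_j)-V_j,\qquad K_j=G^{(j)}+L_{j-1}^f+R_j .
$$
By Lemma II.4b, these series converge absolutely when $\|V_j\|_{(j)}$ is small. Cutting a ladder at each $P$ shows that $\mathcal T_{P+P'}=\mathcal T_P\circ\mathcal T_{P'}$. Since $V_j+R_j=W_{j-1}+K_j$,
$$
W_j=\mathcal T_{\mathcal C_+^{(j)}}(W_{j-1}+K_j). \tag{II.4}
$$
With $I_n=\max(i_{n-1},i_n)$, set
$$
W_{j,\ell}=\sum_{2\le i_0,\dots,i_\ell\le j}K_{i_0}\bullet\mathcal C_+^{[I_1,j]}\bullet\cdots\bullet\mathcal C_+^{[I_\ell,j]}\bullet K_{i_\ell}.
$$
A subscript $\le j$ denotes the sum over scales up to $j$. We prove by induction that
$$
W_j=\sum_{\ell\ge0}W_{j,\ell},\qquad \|R_{\le j}\|_{(j)}+\sum_{\ell\ge1}\|W_{j,\ell}\|_{(j)}\le\mathrm{const}\,\rho^2\le\rho. \tag{II.5}
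$$
This suffices. Indeed $W_{j,0}=K_{\le j}=\sum_{i\le j}G^{(i)}+\mathcal L^{(j)f}+R_{\le j}$, so the identity in (II.5) reads
$$\mathcal L^{(j+1)}=R_{\le j}+\sum_{\ell\ge1}W_{j,\ell}.$$

Assume (II.5) at all scales below $j$. We use only the bound by $\rho$, so constants do not accumulate. For $i\le j$ we have $\|V_i\|_{(i)}\lesssim\rho$. Apply Lemma II.4b to $L_i=V_i\bullet\mathcal C^{(i)}\bullet W_i$ and to $R_i=V_i\bullet\mathcal C_-^{(i)}\bullet(V_i+R_i)$. By the first bound of (II.1),
$$
\|R_{\le i}\|_{(i)}\lesssim\rho^2,\qquad \|K_{\le i}\|_{(i)}\lesssim\rho\qquad(i\le j). \tag{II.6}
$$
Using also (II.3),
$$
U(\theta,\theta'):=\sum_{i\le j}[K_i]_i(\theta,\theta',\boldsymbol\tau)\lesssim\rho+\rho^2\sum_iN\big(\pm(\theta-\theta'),\mathrm{const}\,\mathfrak l_i\big)
$$
for either sign and all $\theta,\theta',\boldsymbol\tau\in\mathbb R^d$. The second bound of (II.1) now gives
$$
\sup_{\mathbf q}\int_F\big(U(\mathbf q,\theta)+U(\theta,\mathbf q)\big)\,d\sigma(\theta)\lesssim\rho. \tag{II.7}
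$$

A ladder has one more rung than it has loops, so one rung must be treated separately. Let $\ell\ge1$ and let $n_*$ be the first index at which $i_n$ is minimal. Fix $n_*$ and all $i_n$ with $n\ne n_*$. Then $i_{n_*}$ runs from $2$ to
$$
i_*=\min\Big\{\min_{n<n_*}(i_n-1),\ \min_{n>n_*}i_n\Big\},
$$
and no bubble depends on its value. Summing over it yields a single ladder whose rung number $n_*$ is $K_{\le i_*}$, of scale $i_*$. By Lemma II.4a and (II.6),
$$
\|W_{j,\ell}\|_{j,Q}\le\mathrm{const}^\ell\rho\sum_{n_*=0}^\ell\int_{F^\ell}\prod_{n\ne n_*}U(\theta_n,\theta_{n+1})\prod_n d\sigma(\theta_n)\le\mathrm{const}^\ell\rho^{\ell+1}.
$$
For the last step, integrate $\theta_{n_*},\dots,\theta_1$ and then $\theta_{n_*+1},\dots,\theta_\ell$, using (II.7). This proves the estimate in (II.5).

For the identity, substitute $\mathcal C_+^{[I,j]}=\mathcal C_+^{[I,j-1]}+\mathcal C_+^{(j)}$ in $\sum_\ell W_{j,\ell}$ and cut at each $\mathcal C_+^{(j)}$. Since $\mathcal C_+^{[j,j-1]}=0$, the possible pieces sum to $K_j+\sum_\ell W_{j-1,\ell}=K_j+W_{j-1}$. The rearrangement is absolutely convergent by the induction hypothesis and Lemma II.4b. Now apply (II.4). ∎

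### Restoring the Sectors

Let $g_a$ be a component of a kernel of scale $j$, and fix the momenta $y^\circ$ of its momentum legs. Write $f\simeq g_a$ if all admissible derivatives of $f$ and $g_a$ agree at those points of $H$ where the momentum legs take these values. By Lemma II.1,
$$
f\simeq g_a\quad\Longrightarrow\quad M^{-j|\alpha|}\|\partial^\alpha g_a(y^\circ,\cdot)\|_W\lesssim\|f\|_j\quad\text{for admissible }\alpha. \tag{II.8}
$$

**Lemma II.6.** *There is a function $g_a^\sharp\simeq g_a$ with $\|g_a^\sharp\|_j\lesssim|g|_j$. It vanishes unless $|\mathbf k_\mu-\mathbf k_s|\lesssim\mathfrak l_j$ for each leg $\mu$ that carries a sector $s$.*

**Proof.** If no point of $H$ has the prescribed momenta, take zero. Otherwise use the coordinates $(y,k)$ of Definition I.4.

Let $\partial_y^\alpha$ be admissible, of order $\alpha'$ in the frequencies and $\alpha''$ in the spatial variables. Write $\partial_y^\alpha g_a(y^\circ,k)=\int e^{\imath k\cdot x}d\mu_\alpha(x)$, and put $X'=M^j+|x_0|$ and $X''=M^j+|\mathbf x|$. The bounds on the remaining admissible $k$ derivatives say that
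$$
\int(X')^{-\alpha'}(X'')^{-\alpha''}w_j(x)\,d|\mu_\alpha|(x)\lesssim|g|_j .
$$
With $Y=y-y^\circ$, set
$$
f(y,k)=\sum_\alpha\frac1{\alpha!}\int e^{\imath k\cdot x}\,Y^\alpha\,\varphi(|X'Y_0|^2)\,\varphi(|X''\mathbf Y|^2)\,d\mu_\alpha(x).
$$
By scaling, the integrand has $\|\cdot\|_j$ norm $\lesssim(X')^{-\alpha'}(X'')^{-\alpha''}w_j(x)$. Hence $\|f\|_j\lesssim|g|_j$, and admissible derivatives may be taken under the integral. As $\varphi=1$ near zero, $f\simeq g_a$. Finally, multiply $f$ by spatial bump functions of width $\mathrm{const}\,\mathfrak l_j$ that equal one near the sets $\tilde s$. ∎

Given $y_1^\circ,\dots,y_4^\circ\in\mathbb M$, we turn a kernel $g$ of scale $i$ into a vertex $g^\flat$. Its labels are pairs $(\text{spin},b)$ with $0\le b\le4$, and those with $b=0$ are internal. A leg with $b\ge1$ stands for a momentum leg fixed at $y_b^\circ$, and a leg with $b=0$ for a sector leg. Each component of $g^\flat$ is the sum over all sectors of the corresponding $g_a^\sharp$. Boundedly many terms meet any one box, so
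$$
\|g^\flat\|_{(i)}\lesssim|g|_i. \tag{II.9}
$$

Consider the points at which every leg with $b\ge1$ has momentum $y_b^\circ$ and every leg with $b=0$ has momentum in $\mathcal N_j$. We say that a vertex $K$ *represents $g$ on $\mathcal N_j$* if, at all these points, its admissible derivatives agree with those of the sector sum of $g$. Thus $g^\flat$ represents $g$.

Representation on $\mathcal N_j$ is preserved by sums and flips. It is preserved by resectorization to scale $j$, because $\sum\chi_s=1$ on $\mathcal N_j$. It is also preserved by products $\bullet\,\mathcal C^{(j)}\bullet$. To see this, write
$$
\mathcal C^{(j)}=C^{(j)}\otimes\sum_{m\ge j}C^{(m)}+\sum_{m>j}C^{(m)}\otimes C^{(j)}
$$
and, in each term, integrate over the momentum of the summed line. That line is integrable and no derivative acts on it. So the admissible derivatives of a product are determined by those of its factors at internal momenta in $\mathcal N_j$.

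Suppose now that $K$ represents, on $\mathcal N_{j-1}$, a kernel $g$ of scale less than $j$. Multiply a component of $K$ by $\chi_s$ on each sector leg, and by a scale $j$ bump function equal to one near $y_\mu^\circ$ on each momentum leg $\mu$. The result has norm $\lesssim\|K\|_{(j)}$. Since $\tilde{\mathcal N}_j\subset\mathcal N_{j-1}$, it is $\simeq$ the corresponding component of $g_{\Sigma_j}$. If there is such a $K$ for every $y^\circ$, then (II.8) gives
$$
|g_{\Sigma_j}|_j\lesssim\sup_{y^\circ}\|K\|_{(j)}. \tag{II.10}
$$

**Corollary II.7.** *If $g$ has scale $i\le j$, then $|g_{\Sigma_j}|_j\lesssim|g|_i$. If $g,g'$ have scale $j$, then $|g^f|_j\lesssim|g|_j$ and $|g\bullet\mathcal C^{(j)}\bullet g'|_j\lesssim|g|_j|g'|_j$. Neither (H1) nor (H2) is needed.*

**Proof.** The first bound follows from (II.9) and (II.10), and the second from Lemma II.6 and (II.8). For the third, fix the external labels and $y^\circ$. Replace all components by those of Lemma II.6, sum over the internal sectors, and apply Lemma II.4b. Then multiply by scale $j$ bump functions on the four external legs and use (II.8). ∎

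**Proof of Theorem I.6** (assuming Theorem II.3). Suppose that the series converge at all scales below $j$. For each $y^\circ$, apply Proposition II.5 to $G^{(i)}=F^{(i)\flat}$, as (II.9) permits. The vertex $\mathcal L^{(j)}$ of that proposition represents the kernel $\mathcal L^{(j)}$ on $\mathcal N_{j-1}$. By (II.10),
$$|\mathcal L^{(j)}_{\Sigma_j}|_j\lesssim\rho^2,$$
with a constant independent of $j$. By Corollary II.7, $|V_j|_j\lesssim\rho$, and the series at scale $j$ converges to a kernel of norm $\lesssim\rho^2$. ∎

## III. Bubbles

We now prove Theorem II.3, using the propagator bounds of Lemma A.1. Let $\tau=(\tau_0,\boldsymbol\tau)$ be the centre of $T$.

*Step 1 (Power counting).* Consider the term $C^{(m')}(k+t)C^{(m)}(k)$ of $P$, where $i\le\min(m,m')\le j$. The factors $\eta$, $1-\eta$ and $\psi_{\mathbf c}$ have norms $\lesssim1$.

If $m'\le m$, take the norm in $t$ for fixed $k$. By parts (iii) and (iv) of Lemma A.1, the contribution has norm $\lesssim\mathfrak l_i^{d-1}M^{m'-m}$. We put it in $B'$.

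If $m<m'$, integrate over $p=k+t$ instead. This produces $e^{-\imath t\cdot x}$ times a function of norm $\lesssim\mathfrak l_i^{d-1}M^{m-m'}$, which we put in $B''$.

These bounds prove the theorem when $i=j$. In general, let $i'$ be the least integer with $i'\ge\max(i,m_0)$ and $M^{i'}\ge|x|$. The terms with $\min(m,m')<i'$ contribute $\lesssim\mathfrak l_i^{d-1}\lambda_{i,j}(x)$. Those with $\max(m,m')>j$ contribute $\lesssim\mathfrak l_i^{d-1}$. We are left with $i'\le m,m'\le j$. These terms all go into $B'$.

*Step 2 (Reduction to a line).* For the remaining terms, $1-\eta$ is the sum of $h_\alpha\otimes h_\beta$ over aligned pairs. Fix one such pair and the vector $\mathbf u$ of (II.2). Put
$$
A(k)=e^{\imath k\cdot x}\psi_{\mathbf c}(\mathbf k)h_\beta(\mathbf k).
$$
Derivatives of $A$ of order $n$ are $O(M^{i'n})$.

Integrate $\mathbf k$ first along lines parallel to $\mathbf u$. The lines that meet the support of $\psi_{\mathbf c}$ have transverse measure $\lesssim\mathfrak l_i^{d-1}$. So it suffices to show that each line contributes a function $b(t)$ with $\|b\|_{j,T}\lesssim1$.

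Suppose that $b\ne0$. By (II.2) and the choice of $m_0$, the line meets $F$ at a point $\theta\in B(\theta_\beta,\frac32\delta)$. Its translate by $\boldsymbol\tau$ meets $F$ at a point $\theta'\in B(\theta_\alpha,\frac32\delta)$. Both
$$
a=\mathbf u\cdot\nabla e(\theta)\qquad\text{and}\qquad a'=\mathbf u\cdot\nabla e(\theta')
$$
are positive and comparable to one. Decompose
$$
\theta+\mathbf t=\theta'+\xi(t)\mathbf u+\mathbf z(t),\qquad \mathbf z(t)\perp\mathbf n(\theta').
$$
The functions $\xi$ and $\mathbf z$ are affine in $\mathbf t$, with bounded linear parts. Since $\mathbf z(\tau)=0$, we have $|\mathbf z(t)|\lesssim\mathfrak l_j$ on $T$.

Fix the loop frequency $\omega$. For $i'\le m\le j$, define
$$
f_m(\kappa)=(AC^{(m)})(\omega,\theta+\kappa\mathbf u),\qquad
g_m(\kappa,t)=(h_\alpha C^{(m)})\big(\omega+t_0,\ \theta'+\kappa\mathbf u+\mathbf z(t)\big).
$$
Set $f_m=g_m=0$ for all integers $m<i'$. Then
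$$
b=\int d\omega\sum_{m,m'\le j}\langle f_m,g_{m'}\rangle,\qquad \langle f,g\rangle(t)=\int f(\kappa)\,g(\kappa+\xi(t),t)\,d\kappa .
$$
Apply Minkowski's inequality either directly or after shifting $\kappa$ by $\xi(t)$. If $f$ and $g$ are supported in $|\kappa|\lesssim M^{-m}$ and $|\kappa|\lesssim M^{-m'}$ respectively, this gives
$$
\|\langle f,g\rangle\|_{j,T}\lesssim M^{-\max(m,m')}\,\|f\|_j\,\|g\|_{j,\mathbb R\times T}. \tag{III.1}
$$

*Step 3 (Linearization).* Let $v_j=\sum_{n\le j+1}p^{(n)}$ and
$$
\zeta=\imath\omega-v_j(\omega,\theta),\qquad \zeta'(t)=\imath(\omega+t_0)-v_j\big(\omega+t_0,\theta'+\mathbf z(t)\big).
$$
For every integer $m\le j$, negative ones included, set
$$
f_m^\circ=A(0,\theta)\frac{\nu\big(M^{2m}(\omega^2+a^2\kappa^2)\big)}{\zeta-a\kappa},\qquad
g_m^\circ=h_\alpha(\theta')\frac{\nu\big(M^{2m}((\omega+t_0)^2+a'^2\kappa^2)\big)}{\zeta'(t)-a'\kappa}.
$$
By (II.2), $f_m$ and $f_m^\circ$ vanish unless $|\omega|,|\kappa|\lesssim M^{-m}$. Likewise $g_m$ and $g_m^\circ$ vanish unless $|\omega+\tau_0|,|\kappa|\lesssim M^{-m}$. For $g_m$ this uses $|e(\theta'+\mathbf z)|\lesssim\mathfrak l_j^2\le M^{-j}$.

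On these sets, $A-A(0,\theta)$ has norm $\lesssim M^{i'-m}$ and $h_\alpha-h_\alpha(\theta')$ has norm $\lesssim\mathfrak l_m$. By Lemma A.1, all four functions have norm $\lesssim M^m$, and
$$
\|f_m-f_m^\circ\|_j+\|g_m-g_m^\circ\|_{j,\mathbb R\times T}\lesssim\epsilon'_mM^m .
$$
Here $\epsilon'_m=1$ for $m<i'$, and $\epsilon'_m=\epsilon_m+M^{i'-m}+\mathfrak l_m$ otherwise, with $\epsilon_m$ as in that lemma. In particular, $\sum_{m=i'}^j\epsilon'_m\lesssim1$.

Only $|\omega|\le\sqrt{2M}\,M^{-i'}$ contributes to $b$. Let $\Omega$ be the part of this interval on which
$$
|\omega|\ge c_2M^{-j}\quad\text{and}\quad|\omega+\tau_0|\ge c_2M^{-j}.
$$
The constant $c_2\ge2$ is chosen in Step 4. By (III.1), the frequencies outside $\Omega$ contribute at most
$$\mathrm{const}\,M^{-j}\sum_{m,m'\le j}M^{\min(m,m')}\lesssim1.$$

On $\Omega$, replace $f_m,g_{m'}$ by $f_m^\circ,g_{m'}^\circ$. The term $(m,m')$ lives on a set of frequencies of measure $\lesssim M^{-\max(m,m',i')}$. So the total error has norm at most
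$$
\mathrm{const}\sum_{m,m'\le j}(\epsilon'_m+\epsilon'_{m'})\,M^{\min(m,m')-\max(m,m',i')}
\lesssim\sum_{m=i'}^j\epsilon'_m+\sum_{m<i'}(i'-m+1)M^{m-i'}\lesssim1 .
$$

*Step 4 (The cancellation).* For $\omega\in\Omega$, the cutoffs in $f_m^\circ$ and in $g_m^\circ$ each sum to one over $m\le j$. So it remains to bound $\int_\Omega J_\omega\,d\omega$, where
$$
J_\omega(t)=\int_{\mathbb R}\frac{d\kappa}{(\zeta-a\kappa)\,(\zeta'(t)-a'\xi(t)-a'\kappa)} .
$$
By Lemma A.1.i,
$$\|\zeta'-\imath(\omega+\tau_0)\|_{j,T}\lesssim M^{-j}+\gamma|\omega+\tau_0|.$$
So, for $c_2$ large and $\gamma$ small,
$$
|\zeta-\imath\omega|\le\tfrac12|\omega|,\qquad\|\zeta'-\imath(\omega+\tau_0)\|_{j,T}\le\tfrac12|\omega+\tau_0|. \tag{III.2}
$$

Recall that $a,a'>0$. If $\omega$ and $\omega+\tau_0$ have the same sign, then both poles lie in the same half plane and $J_\omega=0$.

Otherwise $\omega$ lies in an interval of length $|\tau_0|$, and the residue theorem gives
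$$
J_\omega=\frac{\pm2\pi\imath}{a'\zeta-a\zeta'+aa'\xi}=\frac{\pm2\pi\imath}{\imath y+R+aa'\xi},\qquad y=a'\omega-a(\omega+\tau_0).
$$
Here $|y|=a'|\omega|+a|\omega+\tau_0|\gtrsim|\tau_0|\ge M^{-j}$, and $\|R\|_{j,T}\le|y|/2$ by (III.2). Up to a constant factor, $J_\omega$ equals
$$\int_0^\infty\exp\big(\imath s\,\mathrm{sgn}(y)\,(\imath y+R+aa'\xi)\big)\,ds.$$
Since $\xi$ is real and affine, its exponential is a plane wave. Therefore
$$
\|J_\omega\|_{j,T}\lesssim\int_0^\infty e^{-s|y|/2}(1+sM^{-j})^{r_e}\,ds\lesssim\frac1{|\tau_0|}.
$$
Integrating over $\omega$ gives $\|b\|_{j,T}\lesssim1$. This proves Theorem II.3. ∎

## IV. Lower Bounds

In this section $v=0$, and all kernels live on a single value of the spin. Put
$$
b_m(t)=\int\frac{dk}{(2\pi)^{d+1}}\,\mathcal C^{(m)}(k+t,k).
$$

We shall use the following observation twice. Suppose that the ladder bound holds, and take $F^{(2)}=\lambda g$ and $F^{(i)}=0$ for $i>2$. By Corollary II.7, the series converge uniformly for complex $\lambda$ in a disc independent of $j$. By Cauchy's estimates, each Taylor coefficient of $\mathcal L^{(j+1)}$ in $\lambda$ is then bounded uniformly in $j$.

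### The Lindhard Function

**Lemma IV.1.** *The conditions (H1), (D) and $\sup_{j,t}|b_2(t)+\dots+b_j(t)|<\infty$ are equivalent.*

**Proof.** (H1) implies (D) by Lemma B.1. Assume (D). The $\mathcal C_+$ part of $b_2+\dots+b_j$ is bounded by Theorem II.3 with $x=0$. The $\mathcal C_-$ part is bounded by Lemma II.4b with constant vertices. This gives the third condition.

Assume the third condition. Let $X$ be the indicator function of $\{|e|<1\}$, and put $D(k)=X(\mathbf k)/(\imath k_0-e(\mathbf k))$ and $t=(0,\mathbf t)$. We have $\int|D|\,d\mathbf k\lesssim\log(1+1/|k_0|)$. Hence $\iint|D(k+t)D(k)|\,dk\,d\mathbf t<\infty$. So, for almost every $\mathbf t$, the $k$ integral converges absolutely, and a residue computation in $k_0$ gives
$$
\int D(k+t)D(k)\,dk=-2\pi\big(\Lambda(\mathbf t)+\Lambda(-\mathbf t)\big).
$$
Replacing $X$ by $\nu^{(\ge2)}$ changes $D$ by at most $\mathrm{const}/(1+|k_0|)$, and hence changes the integral by at most a constant. By dominated convergence, the new integral is $(2\pi)^{d+1}\sum_mb_m(t)$. Thus $\Lambda$ is essentially bounded. By Fatou's lemma it is lower semicontinuous, so it is bounded. ∎

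Let $g^{(i)}$ be the kernel of scale $i$ whose only nonzero components are
$$
g^{(i)}_{**ss'}=\chi_s(k_3)\chi_{s'}(k_4),\qquad g^{(i)}_{ss'**}=\chi_s(k_1)\chi_{s'}(k_2).
$$
Then $|g^{(i)}|_i\lesssim1$. For $F^{(i)}=\rho_ig^{(i)}$, the component of $\mathcal L_2^{(j+1)}$ with four momentum legs is
$$
\sum_{m=2}^j(\rho_2+\dots+\rho_m)^2\,b_m(t). \tag{IV.1}
$$

**Proof of Theorem I.7.i.** Take $\rho_i=0$ for $i>2$ in (IV.1), and apply Cauchy's estimates and Lemma IV.1. ∎

### The Model Bubble

For $p=(p_0,p_1)\in\mathbb R^2$, set
$$
z(p)=\imath p_0-p_1,\qquad G(p)=\frac{\varphi(|p|^2)}{z(p)},\qquad S(k)=\int G(p-k)G(p)\,dp .
$$
The function $S$ is even, integrable and compactly supported.

**Lemma IV.2.** *As $k\to0$, $\ S(k)=-\pi\,\overline{z(k)}/z(k)+O\big(|k|\log\frac1{|k|}\big)$.*

**Proof.** Replacing $\varphi(|p-k|^2)$ by $\varphi(|p|^2)$ causes an error of the stated size. By a geometric series, the angular average of $\big[z(p)(z(p)-z(k))\big]^{-1}$ is zero for $|p|>|k|$ and $-z(k)^{-2}$ for $|p|<|k|$. ∎

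**Proof of Theorem I.7.ii.** By Lemma IV.2, $S(s,0)\to\pi$ as $s\to0$, while $S(s,0)=0$ for large $s$. So $S(s,0)\ne S(Ms,0)$ for some $s>0$. Use the coarea formula and rescale $(k_0,e)$ by $M^{m-1/2}$. This gives
$$
\lim_{m\to\infty}(2\pi)^{d+1}\,b_m(M^{1/2-m}s,\mathbf 0)=\big(S(s,0)-S(Ms,0)\big)\int_F\frac{d\sigma}{|\nabla e|}\ne0 .
$$
Each term of (IV.1) is at most $2\sup_j|\mathcal L_2^{(j+1)}|_j$ in absolute value. Let $m\to\infty$. Dividing all $F^{(i)}$ by a constant achieves $|F^{(i)}|_i\le\rho_i$. ∎

### A Divergent Double Bubble

**Proof of Theorem I.7.iii.** Write $\mathbf k=(\mathrm k_1,\mathrm k_2)$. Choose a smooth convex curve with one flat side on the line $\mathrm k_1=0$ and positive curvature elsewhere. Choose the curve and $e$ so that
$$
e(\mathbf k)=a(\mathrm k_2)\,\mathrm k_1\quad\text{on }[-4,4]\times[-2,12].
$$
Here $a$ is smooth and positive, with $a=1$ on $[-1,1]$ and $a=b>1$ on $[8,12]$. The number $b$ is chosen below. Of any two points of $F$ with opposite normals, at least one has positive curvature. By Lemmas B.2 and IV.1, (H1) holds.

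Let $\alpha_0\in C_0^\infty((-1,1))$ have integral one, and put
$$\alpha(\mathbf k)=\varphi(\mathrm k_1)\alpha_0(\mathrm k_2),\qquad\beta(\mathbf k)=\varphi(\mathrm k_1)\alpha_0(\mathrm k_2-10).$$
Let $g$ be the kernel of scale 2 with components of the three types $(*sss)$, $(ss{*}s)$ and $(ss{*}{*})$ only. Each component is the product of the $\chi_s$ on its sector legs. The first type has the additional factor $\beta(\mathbf k_4)$, and the third has the additional factor $\alpha(\mathbf k_2)$.

Take $F^{(2)}=\lambda g$ and $F^{(i)}=0$ for $i>2$. Consider the coefficient of $\lambda^3$ in the component of $\mathcal L^{(j+1)}$ with four momentum legs. Since $g$ has no component of type $({*}{*}ss)$, the leftmost rung must be a flipped bubble. At zero external momenta the coefficient is therefore
$$
-(2\pi)^{-6}\sum_{m=3}^jD_m,\qquad D_m=\int dk\ \alpha(\mathbf k)\,\mathcal C^{(m)}(k,k)\int dp\ \beta(\mathbf p)\,\mathcal C^{[2,m-1]}(p-k,p).
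$$
It suffices to show that $D_m$ has a nonzero limit.

The integrals over the second spatial components equal one. From now on write $k=(k_0,\mathrm k_1)$ and $k_b=(k_0,b\,\mathrm k_1)$, and put $\Phi(k)=\varphi(|k|^2)^2-\varphi(M^2|k|^2)^2$. This function is radial and supported in an annulus. Rescaling gives
$$
D_m=\frac1b\int_{\mathbb R^2}\frac{\Phi(k)}{z(k)^2}\Big[S(M^{2-m}k_b)-S(k_b)\Big]dk .
$$

Put $\varsigma=\overline{z(k)}/z(k)$ and $\varkappa=\frac{b-1}{b+1}$. Then
$$
\frac1{z(k)^2}\,\frac{\overline{z(k_b)}}{z(k_b)}=\frac{\varsigma}{|k|^2}\,\frac{\varsigma+\varkappa}{1+\varkappa\varsigma}.
$$
The right hand side is a power series in $\varsigma$ with no constant term, so its angular average vanishes. By Lemma IV.2,
$$
\lim_{m\to\infty}D_m=-\frac{I(b)}{b^2},\qquad I(b)=\int\Big(\frac{\Phi}{z^2}\Big)\big(k_0,\tfrac{\mathrm k_1}b\big)\,S(k)\,dk .
$$

We have $\int G(p)\,dp_1=-\imath\,u(p_0)$, where $u(p_0)=\int\varphi(|p|^2)\,p_0|p|^{-2}dp_1$. The function $u$ is real, bounded, compactly supported and nonzero. Hence $\int S(k)\,d\mathrm k_1=-\mathcal A(k_0)$, where
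$$\mathcal A(k_0)=\int u(p_0-k_0)u(p_0)\,dp_0$$
is bounded and continuous, with $\mathcal A(0)>0$. By dominated convergence,
$$
\lim_{b\to\infty}I(b)=\int\frac{\Phi(k_0,0)}{k_0^2}\mathcal A(k_0)\,dk_0
=M\int\frac{\varphi(y^2/M^2)^2-\varphi(y^2)^2}{y^2}\,\mathcal A(y/M)\,dy .
$$
As $M\to\infty$, the last integral tends to $\mathcal A(0)\int(1-\varphi(y^2)^2)y^{-2}dy>0$. So for every large $M$ there is a $b$ with $I(b)\ne0$. The coefficient of $\lambda^3$ then grows linearly in $j$, and the ladder bound fails. ∎

## Appendix A: Bounds on Propagators

Fix $j\ge2$, a point $\theta\in F$ and a unit vector $\mathbf u$ with $a=\mathbf u\cdot\nabla e(\theta)\gtrsim1$. Use coordinates $\mathbf k=\theta+\kappa\mathbf u+\mathbf z$ with $\mathbf z\perp\mathbf n(\theta)$. For an arbitrary fixed constant $c$, let
$$
Z_m=\{|k_0|,|\kappa|\le cM^{-m},\ |\mathbf z|\le c\,\mathfrak l_j\}.
$$
With $v_m=\sum_{i\le m+1}p^{(i)}$, set
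$$
v^\circ=v_j(k_0,\theta+\mathbf z),\qquad \Gamma^{(m)}=\frac{\nu\big(M^{2m}(k_0^2+a^2\kappa^2)\big)}{\imath k_0-a\kappa-v^\circ}.
$$

**Lemma A.1.** *The following hold if $\gamma$ is small.*

*i) For all integers $m\le j$, $\ \|v^\circ\|_{j,Z_m}\lesssim\gamma M^{-m}$ and $\|\Gamma^{(m)}\|_{j,Z_m}\lesssim M^m$.*

*ii) For $2\le m\le j$,*
$$
\|C^{(m)}-\Gamma^{(m)}\|_{j,Z_m}\lesssim\epsilon_mM^m,\qquad\epsilon_m=M^{-m}+M^{m-j}+\sum_i\gamma_iM^{-|i-m|}.
$$

*iii) For $2\le m\le j$ and a ball $B$ of radius $\lesssim\mathfrak l_j$, $\ \|C^{(m)}\|_{j,\mathbb R\times B}\lesssim M^m$.*

*iv) For $2\le i\le m$ and a ball $B$ of radius $\lesssim\mathfrak l_i$, $\ \int_{\mathbb R\times B}|C^{(m)}|\,dk\lesssim\mathfrak l_i^{d-1}M^{-m}$.*

For a function supported in $|k_0|,|\kappa|\le\frac c2M^{-m}$, a bound on $Z_m$ extends to all $k_0$ and $\kappa$ on multiplying by a bump function. This is how the lemma is used in §III.

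**Proof.** On the support of $\nu^{(m)}$ we have $v=v_m$. We first prove the bound on $v^\circ$ and, for $m\ge2$,
$$
\|v_m-v^\circ\|_{j,Z_m}\lesssim M^{-m}\sum_i\gamma_iM^{-|i-m|}. \tag{A.1}
$$
Each $p^{(i)}$ that occurs is evaluated on a set $\mathbb R\times B$, with $B$ a ball of radius $\lesssim\mathfrak l_i$. A term with $i\ge m$ has norm $\lesssim\gamma_iM^{-i}$, which suffices for both bounds.

Let $i<m$. Since $p^{(i)}(0,\mathbf k)=0$, on $\mathbb R\times B$ we can write
$$
p^{(i)}(k)=\int(e^{\imath k_0x_0}-1)\,e^{\imath\mathbf k\cdot\mathbf x}\,d\mu(x),\qquad\int w_i\,d|\mu|\lesssim\gamma_iM^{-i}.
$$
Moreover,
$$
\begin{aligned}
\|e^{\imath k_0x_0}-1\|_{j,Z_m}&\lesssim\min\{1,M^{-m}|x_0|\}(1+M^{-j}|x_0|)^{r_0}\lesssim M^{i-m}(1+M^{-i}|x_0|)^{r_0},\\
\|e^{\imath\mathbf z\cdot\mathbf x}(e^{\imath\kappa\mathbf u\cdot\mathbf x}-1)\|_{j,Z_m}&\lesssim\min\{1,M^{-m}|\mathbf x|\}(1+M^{-j}|\mathbf x|)^{r_e}\lesssim M^{i-m}(1+M^{-i}|\mathbf x|)^{r_e}.
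\end{aligned}
$$
In each line, use Lemma II.1.iii when the minimum is less than one, and bound the two plane waves separately otherwise. So $p^{(i)}$ contributes $\lesssim\gamma_iM^{-m}$ to $v^\circ$, and $\lesssim\gamma_iM^{-i}M^{2(i-m)}$ to $v_m-v^\circ$. Both bounds follow.

Choose $\tilde\nu\in C_0^\infty((0,\infty))$ equal to one on $[1/M,2M]$, and put
$$
D=\frac{\tilde\nu\big(M^{2m}(k_0^2+e^2)\big)}{\imath k_0-e}.
$$
Let $\nu^\circ$ and $D^\circ$ be $\nu^{(m)}$ and $D$ with $e$ replaced by $a\kappa$. Then
$$
C^{(m)}=\nu^{(m)}D\,(1-Dv_m)^{-1},\qquad\Gamma^{(m)}=\nu^\circ D^\circ(1-D^\circ v^\circ)^{-1}.
$$
Pass to the variables $(M^mk_0,\ M^m\kappa,\ \mathbf z/\mathfrak l_j)$. In them, $\nu^\circ$ and $M^{-m}D^\circ$ are uniformly smooth, and so have norms $\lesssim1$.

Let $m\ge2$. By Taylor's theorem, $M^m(e-a\kappa)$ and its derivatives up to order $r_e+d$ in these variables are
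$$
\lesssim M^m(M^{-m}+\mathfrak l_j)^2\lesssim M^{-m}+M^{m-j}.
$$
Here we used $\aleph\ge\frac12$. By Lemma II.1.iii, the same bound holds for the norms of $\nu^{(m)}-\nu^\circ$ and $M^{-m}(D-D^\circ)$. For small $\gamma$, both $Dv_m$ and $D^\circ v^\circ$ have norm at most $\frac12$. Parts (i) and (ii) now follow from the Neumann series and (A.1).

For (iii), we may assume that $\mathbb R\times B$ meets the support of $C^{(m)}$. Let $\theta$ be a point of $F$ nearest to the centre of $B$, and let $\mathbf u=\mathbf n(\theta)$. On $B$ we have $|\mathbf z|\lesssim\mathfrak l_j$ and $|\kappa|\lesssim M^{-m}+\mathfrak l_j$, so $e=a\kappa+O(M^{-m})$. Thus $|k_0|,|\kappa|\lesssim M^{-m}$ on the support, and (i) and (ii) apply.

For (iv), note that $|C^{(m)}|\lesssim M^m$ and that its support in $\mathbb R\times B$ has volume $\lesssim\mathfrak l_i^{d-1}M^{-2m}$. ∎

## Appendix B: Volume Estimates

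**Lemma B.1.** *(H1) implies (D).*

**Proof.** If $\mathbf n\cdot\mathbf n'\le\frac12$, the unit vector along $\mathbf n-\mathbf n'$ has inner product at least $\frac12$ with both $\mathbf n$ and $-\mathbf n'$. So there is a finite set of unit vectors that contains, for each such pair, a vector $\mathbf u$ with $\mathbf u\cdot\mathbf n\ge\frac14$ and $\mathbf u\cdot\mathbf n'\le-\frac14$.

Let $E_{\mathbf u}(r)$ be the set of $\theta\in F$ with $\mathbf u\cdot\mathbf n(\theta)\ge\frac14$ for which some $\theta'\in F$ obeys $|\theta+\mathbf t-\theta'|\le r/8$ and $\mathbf u\cdot\mathbf n(\theta')\le-\frac14$. Then $N_-(\mathbf t,r/8)\le\sum_{\mathbf u}\sigma(E_{\mathbf u}(r))$.

Let $r_*$ be a small constant. For $0<r<r_*$ and $\theta\in E_{\mathbf u}(r)$, Taylor's theorem shows that $\mathbf k=\theta-r\mathbf u$ obeys
$$
-\mathrm{const}\,r<e(\mathbf k)<0<e(\mathbf k+\mathbf t)<\mathrm{const}\,r .
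$$
The map $(\theta,r)\mapsto\mathbf k$ has Jacobian at least $\frac14$. It is injective, because $e(\theta+s\mathbf u)\ne0$ for $0<|s|<r_*$. Hence
$$\Lambda(\mathbf t)\gtrsim\int_0^{r_*}\sigma(E_{\mathbf u}(r))\,\frac{dr}r.$$
Sum over $\mathbf u$. ∎

We use the standard sublevel set estimate; see [CCW]. If $n\ge1$ and a real function $h$ obeys $|h^{(n)}|\ge c$ on an interval, then $\{|h|\le\epsilon\}$ has length at most $C_n(\epsilon/c)^{1/n}$.

**Lemma B.2.** *Suppose that, whenever $\mathbf n(\theta')=-\mathbf n(\theta)$, the restriction of $e(\,\cdot+\theta'-\theta)$ to $F$ has a nonzero derivative of some order at $\theta$. Then (D) holds. In particular, (D) holds if $F$ bounds a convex body and has nonzero Gauss curvature at one point, at least, of each such pair.*

**Proof.** The pairs with $\mathbf n(\theta)\cdot\mathbf n(\theta')\le\frac12$ form a compact set. For each of them, the restriction has a nonzero derivative of some order $n\ge1$. Indeed, $n=1$ works when the normals are not opposite. In a chart on $F$, some directional derivative of order $n$ of $e(\,\cdot+\mathbf t)$ is then bounded away from zero near $\theta$, for all $\mathbf t$ near $\theta'-\theta$. A finite cover and the sublevel set estimate give $N_-(\mathbf t,\epsilon)\lesssim\epsilon^{1/n}$ for some $n$, uniformly in $\mathbf t$.

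In the convex case, $F$ and $F+\theta-\theta'$ lie on opposite sides of their common tangent plane at $\theta$. Their curvatures add, so a second derivative is nonzero. ∎

**Proof of Proposition I.8.** Put $Y(\mathbf q,\epsilon)=\int N(\mathbf q-\theta,\epsilon)\,d\sigma(\theta)$. Then (H2) says that $\int_0^1Y(\mathbf q,\epsilon)\frac{d\epsilon}\epsilon$ is bounded uniformly in $\mathbf q$.

i) Here $F=-F$ and $\mathbf n(-\theta)=-\mathbf n(\theta)$. Therefore
$$
Y(\mathbf q,\epsilon)\lesssim\epsilon^{1-d}\,\sigma^{\otimes3}\{|\mathbf q+\theta_1+\theta_2+\theta_3|\le2\epsilon\}.
$$
Among any three unit vectors, two have inner product at least $-\frac12$. By symmetry we may assume, at the cost of a factor 3, that $\mathbf n(\theta_1)\cdot\mathbf n(-\theta_2)\le\frac12$. Integrating over $\theta_2$ and then over $\theta_1$ gives
$$Y(\mathbf q,\epsilon)\lesssim\int N_-(\mathbf q+\theta_3,2\epsilon)\,d\sigma(\theta_3).$$
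Now use (D).

ii) We follow the splitting by angles used in [FST], where a power law is assumed in place of (I.1). Let $\epsilon$ be small and $\beta=\epsilon^{1/4}$. Suppose that $|\mathbf n(\theta)\wedge\mathbf n(\theta')|\ge\beta$ and that $\mathbf q+\theta-\theta'$ is within $\epsilon$ of $\theta''\in F$. Then one of the two points, say $\theta$, obeys $|\mathbf n(\theta)\wedge\mathbf n(\theta'')|\ge\beta/2$.

For fixed $\theta'$, the function $h=e(\mathbf q+\,\cdot\,-\theta')$ on $F$ then has $|h|\lesssim\epsilon$ and $|\nabla h|\gtrsim\beta$ at $\theta$. Cover all such $\theta$ by $O(\beta^{1-d})$ discs centred at such points, with radius a small multiple of $\beta$. On each disc some directional derivative of $h$ is $\gtrsim\beta$. So $|h|\lesssim\epsilon$ only on a part of the disc of measure $\lesssim\beta^{d-2}\epsilon/\beta$. Consequently
$$
Y(\mathbf q,\epsilon)\lesssim\epsilon^{1/2}+\sigma^{\otimes2}\{|\mathbf n(\theta)\wedge\mathbf n(\theta')|<\epsilon^{1/4}\}.
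$$
By (I.1), this is integrable against $d\epsilon/\epsilon$.

iii) In both cases $\mathbf n$ has, at each point, a nonzero derivative of some positive order. In the analytic case it would otherwise be constant on the compact hypersurface $F$, which is impossible. The sublevel set estimate, applied to components of $\mathbf n$, gives
$$\sigma\{|\mathbf n\wedge\mathbf n_0|\le\beta\}\lesssim\beta^{1/n}$$
for some $n$, uniformly over unit vectors $\mathbf n_0$. This implies (I.1), and hence (H2).

For (H1), by Lemma IV.1 it suffices to check the hypothesis of Lemma B.2. The convex case is covered there. In the analytic case, suppose that $e(\,\cdot+\theta'-\theta)$ vanishes on $F$ to infinite order at $\theta$. Since $F$ is connected, $F+\theta'-\theta\subset F$. Since $F$ is compact, $\theta'=\theta$, so the normals are not opposite. ∎

## Notation

| Symbol | Meaning | Reference |
|---|---|---|
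| $\Lambda$ | Lindhard function | §I |
| $\mathcal N_j,\ \tilde{\mathcal N}_j$ | neighbourhoods of the Fermi surface | Definition I.1 |
| $\Vert\cdot\Vert_j,\ \Vert\cdot\Vert_{j,Z}$ | weighted Wiener norm and its restriction | Definition I.2 |
| $\vert\cdot\vert_j$ | norm of a sectorized kernel | Definition I.4 |
| $\Vert\cdot\Vert_{(j)},\ [\,\cdot\,]_j$ | suprema of local norms of a vertex | before Lemma II.4 |
| $N,\ N_-$ | measures of near intersections of $F$ with a translate | before (D) |
| $\mathcal C_\pm^{[i,j]}$ | aligned and remaining parts of the bubble propagator | Definition II.2 |
| $\mathcal L^{(j)}$ | compound particle–hole ladder | Definition I.5 |
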